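\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\boldmath Constraining $WW\gamma\gamma$ and $ZZ\gamma\gamma$ quartic
anomalous couplings with the hardest inclusive events at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive limits on the $WW\gamma\gamma$ and $ZZ\gamma\gamma$ quartic anomalous
couplings from two published inclusive searches at 13 TeV, using an analytic
calculation of the two-photon signal and conservative estimates of the detector
efficiencies. Without form factor, and at 95\% confidence level, the CMS lepton
plus jet data give $|a_0^W/\Lambda^2|<8.8\times10^{-8}$ GeV$^{-2}$ and
$|a_C^W/\Lambda^2|<3.3\times10^{-7}$ GeV$^{-2}$, a factor 2.4 below the 2026 CMS
limits from exclusive production. The end point of the ATLAS monojet spectrum
gives $|a_0^Z/\Lambda^2|<6.1\times10^{-8}$ GeV$^{-2}$ and
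$|a_C^Z/\Lambda^2|<2.2\times10^{-7}$ GeV$^{-2}$, about 80 times below the limits
from $\gamma\gamma\to ZZ$ with tagged protons and 3.5 times below those inferred
from the $W$ couplings.
\end{abstract}

\maketitle

The longitudinal components of the $W$ and $Z$ bosons belong to the sector which
breaks the electroweak symmetry. Heavy states coupled both to this sector and to
photons generate $WW\gamma\gamma$ and $ZZ\gamma\gamma$ contact interactions
beyond those of the Standard Model (SM). Chapon, Kepka and Royon~\cite{ckr}
proposed to look for them at the Large Hadron Collider (LHC) in events
containing leptons and no other activity. They predicted sensitivities down to
$3.3\times10^{-5}$ GeV$^{-2}$ with the first data. Searches for two-photon
production have since gained two more orders of magnitude, by vetoing additional
tracks~\cite{cms26} or by detecting the outgoing protons~\cite{pps}.

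In this Letter, we show that stronger limits follow from existing data when the
exclusivity requirement is dropped. The anomalous signal has a median diboson
mass close to 4 TeV, and its upper part lies where the inclusive SM spectra have
run out of events. Nothing needs to be vetoed there. One can then use
semileptonic decays, which are about ten times more frequent than $e\mu$ decays,
and no signal is lost to pile-up, to rescattering or to the acceptance of
forward detectors.

The process we consider is $pp\to VV+X$ through $\gamma\gamma\to VV$, with $V=W$
or $Z$, whether or not the protons break up. Photon fusion is known to matter in
the high-mass tail of inclusive $W$ pair production~\cite{smtail}. The closest
earlier work is that of Gillies, Banfi and Martin~\cite{gbm}, who showed that it
can far exceed quark annihilation for bosonic dimension-8 operators and argued
for including it in $WW$ fits. The idea of using inclusive production is
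therefore not new. We add a closed form for the signal spectrum, its application
to the end points of the lepton plus jet and monojet spectra, and the resulting
limits on all four couplings. All our numbers follow from the formulae below and
from the quoted inputs. No event generator or detector simulation is used.

We take the same Lagrangian as Ref.~\cite{ckr}, due to B\'elanger and
Boudjema~\cite{bb}, and write $a$ for $a/\Lambda^2$ from now on:
\begin{align}
\mathcal{L}={}&-\frac{e^2}{8}F_{\mu\nu}F^{\mu\nu}
\Big[a_0^W W^{+\alpha}W^-_\alpha+\frac{a_0^Z}{2c_W^2}Z^\alpha Z_\alpha\Big]
\nonumber\\
&-\frac{e^2}{16}F_{\mu\alpha}F^{\mu\beta}
\Big[a_C^W(W^{+\alpha}W^-_\beta+W^{-\alpha}W^+_\beta)\nonumber\\
&\hspace{2.6cm}+\frac{a_C^Z}{c_W^2}Z^\alpha Z_\beta\Big],
\label{lag}
\end{align}
where $c_W=\cos\theta_W$. Recent results are instead quoted for dimension-8
operators~\cite{eboli}, in particular
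$f_{M2}B_{\mu\nu}B^{\mu\nu}(D_\beta\Phi)^\dagger D^\beta\Phi$ and
$f_{M3}B_{\mu\nu}B^{\nu\beta}(D_\beta\Phi)^\dagger D^\mu\Phi$. The field $B$
contains $c_WA$, and $(D_\beta\Phi)^\dagger D_\mu\Phi$ contains
$M_W^2W^-_\beta W^+_\mu+\frac12M_Z^2Z_\beta Z_\mu$. These two operators thus give
\begin{align}
&\kappa a_0^{W,Z}=-c_W^2f_{M2},\qquad \kappa a_C^{W,Z}=c_W^2f_{M3},\nonumber\\
&\kappa\equiv e^2/8M_W^2=1.774~\mathrm{TeV}^{-2}.
\label{map}
\end{align}
We use $\alpha=1/137.04$ throughout, and $c_W^2=0.766$ in (\ref{map}).

The best experimental limits known to us come from the CMS observation of
$\gamma\gamma\to WW\to e\mu\nu\nu$ with 138 fb$^{-1}$~\cite{cms26}. At 95\%
confidence level (C.L.), they are $-0.49<f_{M2}<0.50$ TeV$^{-4}$ and
$-1.88<f_{M3}<1.84$ TeV$^{-4}$. That process involves only the $WW\gamma\gamma$
vertex of these operators, so (\ref{map}) converts them into limits on $a_0^W$
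and $a_C^W$. They are already below the sensitivity projected for tagged protons
with 300 fb$^{-1}$~\cite{bald}. The reaction $\gamma\gamma\to ZZ$ has been
searched for by CMS and TOTEM~\cite{pps}. These results are collected in
Table~\ref{results}. Vector boson scattering~\cite{vbs} is less constraining for
$f_{M2}$ and $f_{M3}$. It is more constraining for operators such as $f_{M0}$,
which it probes mainly through vertices without photons and which we do not
consider.

The experimental limits in Table~\ref{results} treat the couplings as constants,
and we do the same in order to compare with them. Ref.~\cite{ckr} used the form
factor
\begin{equation}
a\to a\,\big[1+W_{\gamma\gamma}^2/(2~\mathrm{TeV})^2\big]^{-2},
\label{ff}
\end{equation}
where $W_{\gamma\gamma}=\sqrt{\hat s}$ is the two-photon mass. We return to it,
and to unitarity, after giving the results.

We begin with the two-photon cross section. Let $k_i$ and $\epsilon_i$ be the
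photon momenta and transverse polarizations in the center-of-mass frame. Up to a
sign, the two-photon matrix element of $F_{\mu\alpha}F^\mu{}_\beta$ is
\begin{align}
T_{\alpha\beta}={}&\frac{\hat s}{2}
(\epsilon_{1\alpha}\epsilon_{2\beta}+\epsilon_{2\alpha}\epsilon_{1\beta})
\nonumber\\
&+(\epsilon_1\cdot\epsilon_2)(k_{1\alpha}k_{2\beta}+k_{2\alpha}k_{1\beta}).
\end{align}
It equals $-\frac12\hat s\,g_{\alpha\beta}$ for $J_z=0$
($\epsilon_2=\epsilon_1^*$) and $\hat s\,\epsilon_{1\alpha}\epsilon_{1\beta}$ for
$J_z=\pm2$ ($\epsilon_2=\epsilon_1$). Up to relative corrections of order
$M_V^2/\hat s$ in the rate, both outgoing bosons are longitudinal, with
polarizations $p_{3,4}/M_V$. Since $M_Zc_W=M_W$ at tree level, the amplitude is
$\kappa(a_0T^\alpha_\alpha\,p_3\cdot p_4+a_CT_{\alpha\beta}p_3^\alpha p_4^\beta)$
for both $WW$ and $ZZ$. For a scattering angle $\theta$, this gives
\begin{equation}
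|\mathcal M_0|=\kappa\Big|a_0+\frac{a_C}{4}\Big|\hat s^2,\quad
|\mathcal M_{\pm2}|=\frac{\kappa|a_C|}{8}\hat s^2\sin^2\theta .
\label{amp}
\end{equation}
Averaging over helicities and using $\langle\sin^4\theta\rangle=8/15$, we obtain
the high-energy cross section (see also Ref.~\cite{bb})
\begin{align}
&\hat\sigma=S_V\frac{\hat s^3}{32\pi}\,(g_0^2+g_2^2),\label{sighat}\\
&g_0=\kappa\Big(a_0+\frac{a_C}{4}\Big),\qquad g_2=\frac{\kappa a_C}{\sqrt{120}},
\nonumber
\end{align}
with $S_W=1$ and $S_Z=1/2$. The normalized distributions of $c=|\cos\theta|$ for
the two terms are $\rho_0=1$ and $\rho_2=\frac{15}{8}(1-c^2)^2$. The SM amplitude
for longitudinal $W$ pairs tends to $2e^2$ for $J_z=\pm2$ and to zero for
$J_z=0$. Its interference with (\ref{amp}) is below 1\% in the region used here.
There is no tree-level SM amplitude for $Z$ pairs.

We next need the photon distribution $\gamma(x)$ in the proton. It is a sum of
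contributions from all hadronic final states and photon virtualities
$Q^2$~\cite{budnev,lux}. We keep only two well-known parts, which underestimates
the signal. The first is elastic emission. With dipole form factors, the
equivalent photon spectrum~\cite{budnev} is
\begin{align}
x\gamma_{\rm el}={}&\frac{\alpha}{\pi}(1-x)\big[(1+7.155y)R(w)-w^3\nonumber\\
&\quad+0.02757\,(1+y/4)R(-3.96w)\big],
\label{el}
\end{align}
where $y=x^2/(1-x)$, $w=1/(1+1.24y)$ and $R(w)=-\ln(1-w)-w-w^2/2-w^3/3$. For
$x=0.1,0.2,\dots,0.8$, the values of $10^3x\gamma_{\rm el}$ are 4.49, 2.07, 1.063,
0.532, 0.233, 0.0817, 0.0207 and 0.0031. No survival probability enters, since
further soft interactions do not remove an event from an inclusive sample.

The second part is emission from valence quarks with $m_b<Q<M_Z$. It is simplest
in terms of the moments $G_k=\int_0^1x^k\gamma\,dx$. The splitting function
$[1+(1-z)^2]/z$ gives
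\begin{equation}
G_k^{\rm in}=\frac{\alpha}{2\pi}\frac{k^2+3k+4}{k(k+1)(k+2)}
\int_{m_b^2}^{M_Z^2}\frac{dQ^2}{Q^2}V_k(Q),
\label{inel}
\end{equation}
with $V_k=\int_0^1x^k(\frac49u_v+\frac19d_v)\,dx$. We use the leading-order MSTW
fit~\cite{mstw}, which at $Q=1$ GeV reads
\begin{align}
xu_v={}&1.4335\,x^{0.45232}(1-x)^{3.0409}\nonumber\\
&\times(1-2.3737\sqrt x+8.9924x),\nonumber\\
xd_v={}&5.0903\,x^{0.71978}(1-x)^{5.1244}\nonumber\\
&\times(1-4.3654\sqrt x+7.4730x).
\end{align}
The initial moments are sums of Beta functions. They evolve according to
$d\ln V_k/d\ln Q^2=-d_k\alpha_s/4\pi$, with
\begin{equation}
d_k=\frac43\Big[4\sum_{j=1}^{k+1}\frac1j-3-\frac{2}{(k+1)(k+2)}\Big].
\end{equation}
In this fit, $1/\alpha_s=1.467$, 1.949, 3.569 and 7.174 at $Q=1$ GeV,
$m_c=1.4$ GeV, $m_b=4.75$ GeV and $M_Z$. It follows that
$V_k(m_b)=V_k(1~\mathrm{GeV})\,e^{-0.1042d_k}$, and that the integral in
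(\ref{inel}) is $V_k(m_b)L_k$ with
\begin{equation}
L_k=5.850\,\frac{2.010^{\,p}-1}{p},\qquad p=1-\frac{3d_k}{23}.
\end{equation}

\begin{table*}
\begin{tabular}{|c||c|c|c|c||c|c||c|}
\hline
$k$ & $V_k(1~\mathrm{GeV})$ & $d_k$ & $V_k(m_b)$ & $L_k$ & $G_k^{\rm in}$ &
$G_k^{\rm el}$ & $(k+1)^5(G_k^{\rm in}+G_k^{\rm el})$\\ \hline
2 & $5.86\times10^{-2}$ & 5.556 & $3.29\times10^{-2}$ & 4.50 &
$1.00\times10^{-4}$ & $1.69\times10^{-4}$ & 0.065\\
3 & $2.62\times10^{-2}$ & 6.978 & $1.265\times10^{-2}$ & 4.22 &
$2.27\times10^{-5}$ & $4.10\times10^{-5}$ & 0.065\\
5 & $7.65\times10^{-3}$ & 9.003 & $2.99\times10^{-3}$ & 3.85 &
$2.80\times10^{-6}$ & $5.75\times10^{-6}$ & 0.066\\
7 & $3.00\times10^{-3}$ & 10.458 & $1.01\times10^{-3}$ & 3.61 &
$6.21\times10^{-7}$ & $1.39\times10^{-6}$ & 0.066\\
9 & $1.41\times10^{-3}$ & 11.597 & $4.21\times10^{-4}$ & 3.43 &
$1.90\times10^{-7}$ & $4.47\times10^{-7}$ & 0.064\\ \hline
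\end{tabular}
\caption{\label{moments} Moments of the inelastic and elastic photon
distributions, from (\ref{inel}) and (\ref{el}). The last column is constant for
a distribution of the form (\ref{flux}).}
\end{table*}

Table~\ref{moments} lists each step. The combination $(k+1)^5G_k$ is constant to
about 2\% from $k=2$ to $k=9$. The integrands of these moments peak between
$x=0.14$ and $x=0.64$, which is the range that produces the signal. Since
$\int_0^1x^k\ln^4(1/x)\,dx=4!/(k+1)^5$, we represent the distribution by
\begin{equation}
\gamma(x)=\frac{K}{4!}\ln^4\frac1x,\qquad K=0.063,
\label{flux}
\end{equation}
with $K$ chosen below every entry of the last column. This is an approximation,
and we check below that the main gain does not depend on it.

The signal spectrum now has a closed form. Moments multiply under convolution,
so the two-photon luminosity at $\tau=\hat s/s$ is $K^2\ln^9(1/\tau)/9!$.
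Integrating it against (\ref{sighat}) at $\sqrt s=13$ TeV gives
\begin{equation}
\sigma=S_V\frac{K^2s^3}{32\pi\,4^{10}}(g_0^2+g_2^2)
=70.8~\mathrm{fb}\times S_V(g_0^2+g_2^2),
\label{sigma}
\end{equation}
where $g_0$ and $g_2$ are in TeV$^{-4}$ here and below. The variable
$t=4\ln(1/\tau)$ has density $t^9e^{-t}/9!$. The fraction of the signal with
$W_{\gamma\gamma}>M$ is therefore $F\big(8\ln(\sqrt s/M)\big)$, where
\begin{equation}
F(t)=1-e^{-t}\sum_{j=0}^{9}\frac{t^j}{j!}
\end{equation}
for $t>0$, and $F=0$ otherwise. Consider a search with luminosity $L$, branching
fraction $\mathcal B$, kinematic acceptances $A_0$ and $A_2$ for the two terms,
and efficiency $\varepsilon$ inside the acceptance. It expects
\begin{equation}
N=70.8~\mathrm{fb}\times S_VL\,\mathcal B\,\varepsilon\,(A_0g_0^2+A_2g_2^2)
\label{yield}
\end{equation}
signal events.

Published results based on full simulations provide two checks. First,
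(\ref{sighat}) predicts that the limits on $a_C$ and $a_0$ are in the ratio
$(1/16+1/120)^{-1/2}=3.76$ when the acceptances are equal. The CMS intervals for
$f_{M3}$ and $f_{M2}$ have the ratio $3.72/0.99=3.76$. Second, Ref.~\cite{pps}
obtains both $|a_0^W|<4.3\times10^{-6}$ GeV$^{-2}$ and a limit of 67 fb on the
elastic cross section for $0.04<x<0.2$ and $W_{\gamma\gamma}>1$ TeV. The mass
cut has little effect on the signal. Equation (\ref{el}) gives
$\int_{0.04}^{0.2}x^3\gamma_{\rm el}\,dx=8.4\times10^{-6}$. At that coupling we
then find 76 fb, or 69 fb with the survival probability of 0.9 used in
Ref.~\cite{ckr}, in good agreement.

The same calculation turns the $ZZ$ limit of Ref.~\cite{pps}, 43 fb, into
$|a_0^Z|<4.8\times10^{-6}$ GeV$^{-2}$ and $|a_C^Z|<1.8\times10^{-5}$ GeV$^{-2}$.
These are about half the values quoted there. We have not traced the difference,
and use the smaller values when stating our gain. Our own $ZZ$ normalization
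gives $\sigma_{ZZ}=\sigma_{WW}/2$ for the operators in (\ref{map}), as the
Goldstone equivalence theorem requires.

We now apply (\ref{yield}) to $W$ pairs. CMS has searched for diboson resonances
in 137 fb$^{-1}$ of events with one electron or muon, missing transverse
momentum and one large-radius jet~\cite{cmswv}. There is no veto on additional
tracks or light jets. The jet requirements are loose: a groomed mass between 20
and 210 GeV, and $\tau_{21}^{\rm DDT}\le0.8$. Section 4 of that paper states that
all observed events have a diboson mass below 6 TeV. The region above 6 TeV,
which we call region A, is thus empty.

A fraction $F(6.186)=0.0973$ of the signal lies in region A. We count only
events with $c<0.9$. The bosons then have $p_T>1.3$ TeV and rapidities below
$1.47+\ln(13/6)<2.3$, inside the lepton and jet acceptances. This gives
$A_0=0.0876$ and $A_2=0.0971$. The branching fraction is
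$\mathcal B=2\times0.2134\times0.674=0.288$.

The lepton from a longitudinal $W$ carries a momentum fraction $z$ distributed
as $6z(1-z)$. The thresholds on the lepton (55 GeV) and on the missing momentum
(at most 80 GeV) therefore remove less than 2\% of these events. CMS quotes a
trigger efficiency above 99.7\% and a lepton efficiency of about 90\%. Its
overall acceptance times efficiency rises with mass, and reaches 79\% for
benchmark resonances of up to 4.5 TeV. These benchmarks include a radion and a
bulk graviton, which in gluon fusion have the same polarizations and angular
distributions as our two terms. To allow for the extrapolation to 6 TeV and for
the energy scale, we assume $\varepsilon=0.5$. Then
\begin{equation}
N_A=122\,g_0^2+136\,g_2^2 .
\label{NA}
\end{equation}

No background estimate is needed for an empty region. It also does not matter
that the threshold was set after the data were seen, by the following simple
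case of Yellin's argument~\cite{yellin}. Let $N(X)$ be the mean number of signal
events above a threshold $X$. Exclude a coupling if $N(X_*)>3.0$ for some $X_*$
above all observed events. For the true coupling, define $X_3$ by $N(X_3)=3.0$.
If there is no such value, the true coupling is never excluded. Otherwise,
excluding it requires $X_*<X_3$, and hence no event above the fixed value $X_3$.
This has probability at most $e^{-3}<0.05$, whatever the background. Thus
$N_A<3.0$ at 95\% C.L.

For $Z$ pairs we use the decay $ZZ\to\nu\bar\nu q\bar q$, with
$\mathcal B=2\times0.200\times0.699=0.280$. At these energies the two quarks form
one narrow jet, and the event is a monojet. The ATLAS search with 139
fb$^{-1}$~\cite{monojet} requires missing transverse momentum and a leading jet
with $|\eta|<2.4$. It allows three further jets and vetoes leptons and photons.
The $\eta$ requirement holds automatically for $p_T>1.2$ TeV, because the jet
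energy cannot exceed 6.5 TeV. ATLAS reports a fully efficient trigger and a
negligible loss from jet quality cuts. We assume $\varepsilon=0.7$ to allow for
the vetoes and the energy scale. Since $p_T=\frac12W_{\gamma\gamma}\sin\theta$,
the acceptances for $p_T>p_0$ are
\begin{equation}
A_J=\int_0^1dc\,\rho_J(c)\,F\Big(8\ln\frac{\sqrt s}{2p_0}+4\ln(1-c^2)\Big).
\label{acc}
\end{equation}

We use two thresholds. The event that ATLAS identifies as the highest-momentum
monojet of this data set has 1.9 TeV~\cite{display}. We take this to mean that
region B, where both the jet $p_T$ and the missing momentum exceed 2 TeV, is
empty. For $p_0=2$ TeV and $c=0,0.1,\dots,0.9$, the function $F$ in (\ref{acc})
equals 0.469, 0.464, 0.448, 0.419, 0.377, 0.319, 0.240, 0.144, 0.046 and 0.001.
Simpson's rule gives $A_0=0.269$ and $A_2=0.382$, so that
\begin{equation}
N_B=259\,g_0^2+368\,g_2^2<3.0 .
\label{NB}
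\end{equation}
Region B relies on a public event display. We therefore also give a limit which
uses only the journal publication. In region C, with missing momentum above 1.2
TeV, ATLAS excludes visible cross sections above 0.3 fb at 95\% C.L., with the
backgrounds and their uncertainties included~\cite{monojet}. We use 0.35 fb, or
48.7 events, to cover the rounding. Here (\ref{acc}) gives $A_0=0.659$ and
$A_2=0.810$, so that
\begin{equation}
N_C=635\,g_0^2+781\,g_2^2<48.7 .
\label{NC}
\end{equation}

\begin{table*}
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
 & Projection~\cite{ckr} & Tagged protons & Track veto &
\multicolumn{3}{c|}{This work}\\
Coupling & 100 pb$^{-1}$, with (\ref{ff}) & \cite{pps} & \cite{cms26} &
Region A & Region B & Region C\\ \hline
$|a_0^W|$ [GeV$^{-2}$] & $3.3\times10^{-5}$ & $4.3\times10^{-6}$ &
$2.1\times10^{-7}$ & $8.8\times10^{-8}$ & & \\
$|a_C^W|$ [GeV$^{-2}$] & $1.1\times10^{-4}$ & $1.6\times10^{-5}$ &
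$7.9\times10^{-7}$ & $3.3\times10^{-7}$ & & \\
$|a_0^Z|$ [GeV$^{-2}$] & $1.7\times10^{-4}$ & $0.9\times10^{-5}$ &
$(2.1\times10^{-7})$ & & $6.1\times10^{-8}$ & $1.6\times10^{-7}$\\
$|a_C^Z|$ [GeV$^{-2}$] & $5.9\times10^{-4}$ & $4.0\times10^{-5}$ &
$(7.9\times10^{-7})$ & & $2.2\times10^{-7}$ & $5.8\times10^{-7}$\\ \hline
$|f_{M2}|$ [TeV$^{-4}$] & & & 0.49 & 0.20 & 0.14 & 0.36\\
$|f_{M3}|$ [TeV$^{-4}$] & & & 1.84 & 0.76 & 0.51 & 1.34\\ \hline
\end{tabular}
\caption{\label{results} Upper limits at 95\% C.L., for one coupling at a time.
Only the projection includes a form factor. For Ref.~\cite{cms26} we take the
tighter end of each interval and convert it with (\ref{map}). The entries in
parentheses assume $a^Z=a^W$, as in (\ref{map}). Our limits on $a^W$ and $a^Z$
assume no relation between them.}
\end{table*}

The three conditions define ellipses in the planes $(a_0^W,a_C^W)$ and
$(a_0^Z,a_C^Z)$. Their intercepts are $|\kappa a_0|=0.157$, 0.108 and 0.277
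TeV$^{-4}$ and $|\kappa a_C|=0.585$, 0.394 and 1.03 TeV$^{-4}$ for regions A, B
and C. Table~\ref{results} gives the corresponding limits. Both $W$ limits
improve on Ref.~\cite{cms26} by a factor 2.4. The $Z$ limits improve on
Ref.~\cite{pps} by a factor of about 80 in region B and 30 in region C. For
$f_{M2}$ and $f_{M3}$, each of the three regions separately improves on
Ref.~\cite{cms26}, by a factor 3.5 in the best case. These two operators also
allow a $Z$ boson to replace an incoming photon. For $Q<M_Z$ this changes the
inelastic flux by a few percent, which we neglect.

The least certain inputs are the efficiencies, which are our estimates and not
numbers supplied by the experiments. The limits scale as $\varepsilon^{-1/2}$.
They remain stronger than those of Ref.~\cite{cms26} as long as
$\varepsilon>0.09$ in region A, $\varepsilon>0.06$ in region B and
$\varepsilon>0.39$ in region C. For comparison, the lowest acceptance times
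efficiency quoted in Ref.~\cite{cmswv} for any model and mass is 0.22.

The limits are also inversely proportional to the photon flux. We estimate an
uncertainty of about 10\% from the dipole form factors, the leading-order quark
distributions and the shape (\ref{flux}). The omitted contributions are larger
than this: extending (\ref{inel}) to $Q=1$ TeV would alone raise $G_3$ by 18\%.
As a more severe test, we can discard the inelastic photons and the moment
matching altogether. At the eight values of $x$ listed after (\ref{el}), the
ratio of (\ref{flux}) to the elastic flux lies between 1.30 and 1.71, and only a
few percent of the signal in regions A and B comes from outside this range.
Elastic photons alone thus give limits weaker by less than a factor 1.8, which
in both regions are still better than those of Ref.~\cite{cms26}. Finally, we
work at leading order, as does the anomalous signal in Ref.~\cite{cms26}.
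Electroweak corrections can reach tens of percent at these energies. The rate
would have to fall by a factor 5.7 in region A, or 12 in region B, to cancel the
gain.

The gain comes from high masses, and this restricts its interpretation. By
(\ref{amp}), unitarity of the $J=0$ partial wave requires
$\sqrt{S_V}\,|g_0|\hat s^2\le8\pi$. At our limits on $a_0$ this fails above 3.6,
4.3 and 3.4 TeV for regions A, B and C. At the limit of Ref.~\cite{cms26} it
fails above 2.9 TeV, where about three quarters of the anomalous cross section
(\ref{sigma}) lies. Both sets of limits therefore refer to the contact
interaction (\ref{lag}) taken at face value. We claim no improvement on
unitarized limits.

With the form factor (\ref{ff}), the limits from region A weaken by more than a
factor 100 and are not competitive. Region C remains useful. Weighting the
density of $t$ by $(1+42.25\,e^{-t/4})^{-4}$ in (\ref{acc}) gives
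$A_0=1.8\times10^{-3}$ and $A_2=2.6\times10^{-3}$, and hence
\begin{align}
|a_0^Z|&<3.0\times10^{-6}~\mathrm{GeV}^{-2},\nonumber\\
|a_C^Z|&<1.1\times10^{-5}~\mathrm{GeV}^{-2}.
\end{align}
These values are more than 50 times below those quoted in Ref.~\cite{ckr} for
the same form factor. They are also below the limits that Ref.~\cite{pps}
obtains with no damping at all. At these couplings, as at those of
Ref.~\cite{ckr}, the form factor does not fully restore unitarity.

In this Letter, we obtained the spectrum of anomalous $\gamma\gamma\to WW$ and
$\gamma\gamma\to ZZ$ production at the LHC in closed form and compared it with
the hardest events of two inclusive searches. With the stated efficiencies, the
limits on all four constant couplings are 2.4 to 3.5 times stronger than those
which follow from the best exclusive measurement, for the same luminosity. The
experiments can remove the assumption on the efficiencies by passing this signal
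through their existing diboson and monojet analyses. If an excess appeared, a
track veto or proton tagging would then serve to establish its two-photon
origin.

\begin{thebibliography}{99}
\bibitem{ckr} E. Chapon, O. Kepka and C. Royon, arXiv:0908.1061.
\bibitem{cms26} CMS Collaboration, JHEP {\bf 06} (2026) 187, arXiv:2601.21574,
Table 4.
\bibitem{pps} CMS and TOTEM Collaborations, JHEP {\bf 07} (2023) 229,
arXiv:2211.16320.
\bibitem{smtail} A. Bierweiler, T. Kasprzik, J. H. K\"uhn and S. Uccirati, JHEP
{\bf 11} (2012) 093; M. \L uszczak, A. Szczurek and C. Royon, JHEP {\bf 02}
(2015) 098.
\bibitem{gbm} D. Gillies, A. Banfi and A. Martin, arXiv:2607.04251. Our numerical
comparisons are with the experimental limits only.
\bibitem{bb} G. B\'elanger and F. Boudjema, Phys. Lett. B {\bf 288} (1992) 201;
{\bf 288} (1992) 210.
\bibitem{eboli} O. J. P. \'Eboli, M. C. Gonzalez-Garcia and J. K. Mizukoshi,
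Phys. Rev. D {\bf 74} (2006) 073005. We absorb $1/\Lambda^4$ into $f_{Mi}$. The
field strengths carry no gauge couplings, in agreement with the ratio
$2\cot^2\theta_W\simeq6.6$ of the $f_{M0}$ and $f_{M2}$ limits in
Ref.~\cite{cms26}.
\bibitem{bald} C. Baldenegro, G. Biagi, G. Legras and C. Royon, JHEP {\bf 12}
(2020) 165, arXiv:2009.08331.
\bibitem{vbs} CMS Collaboration, JHEP {\bf 03} (2026) 022, arXiv:2510.00118;
ATLAS Collaboration, arXiv:2603.18630.
\bibitem{budnev} V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo,
Phys. Rept. {\bf 15} (1975) 181. We use
$G_E=G_M/\mu_p=(1+Q^2/0.71~\mathrm{GeV}^2)^{-2}$ and $\mu_p^2=7.78$.
\bibitem{lux} A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, Phys. Rev.
Lett. {\bf 117} (2016) 242002.
\bibitem{mstw} A. D. Martin, W. J. Stirling, R. S. Thorne and G. Watt, Eur. Phys.
J. C {\bf 63} (2009) 189.
\bibitem{cmswv} CMS Collaboration, Phys. Rev. D {\bf 105} (2022) 032008,
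arXiv:2109.06055.
\bibitem{yellin} S. Yellin, Phys. Rev. D {\bf 66} (2002) 032005.
\bibitem{monojet} ATLAS Collaboration, Phys. Rev. D {\bf 103} (2021) 112006,
arXiv:2102.10874. Region C is the signal region IM12.
\bibitem{display} ATLAS Collaboration, ``Highest-Momentum Monojet (1.9 TeV)'',
event display ATLAS-PHOTO-2020-020; ``Jetting into the dark side: a precision
search for dark matter'', physics briefing, 27 July 2020.
\end{thebibliography}

\end{document}
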